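\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Ie}{I_\eta}
\newcommand{\Jl}{J_{\rm lin}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tpc}{AsV^{\ast}_{\rm tpc}}
\newcommand{\pspc}{AsV^{\ast}_{\rm pspc}}
\newcommand{\lp}{AsV_{\rm LP}}

\begin{document}
\title{The Optimal Asymptotic Variance of Constant Modulus Distributed Estimation over Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A location parameter is to be estimated from one use of a Gaussian multiple access channel by many constant modulus sensors. The asymptotic variance (AsV) is known when the transmitted phase is linear in the measurement. Here the smallest worst-case AsV over all phase maps and all estimators is determined, for every positive noise density with finite Fisher information. Under a total power constraint it is given by a variational formula in the first two moments of the transmitted symbol. It stays bounded as the parameter range grows, and it is strictly below the known linear-phase value. Under a per-sensor power constraint it is the optimized risk of a Pitman estimator in a Gaussian model with at most two ordinary coordinates and at most two coordinates observed modulo $2\pi$. This optimum can depend on the channel noise even though the total power tends to infinity. For symmetric sensing noise, the centralized Cram\'er--Rao bound can be approached with fixed per-sensor power if and only if the noise is Gaussian.
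\end{abstract}

\section{Introduction}
When sensors share a multiple access channel, the fusion center (FC) receives a noisy sum of their signals, and a single channel use can serve a network of any size. Constant modulus signals suit such networks because the power drawn by a sensor is then unaffected by outliers in its measurement. Each sensor is left with one design choice, the map from its measurement to a phase.

Tepedelenlio\u{g}lu and Narasimhamurthy \cite{TN} analyzed the linear phase $\omega x$. For a parameter in $[0,\theta_R]$ and symmetric i.i.d.\ noise with characteristic function $\varphi$, they proved strong consistency and asymptotic normality with variance
\begin{equation}\label{lp}
\lp(\omega)=\frac{\sigma_v^2/P_T+1-\varphi(2\omega)}{2\omega^2\varphi^2(\omega)},
\end{equation}
provided that $0<\omega\le2\pi/\theta_R$ and $\varphi(\omega)\ne0$. Here $P_T$ is the total power and $\sigma_v^2$ is the channel noise variance. With fixed per-sensor power the term $\sigma_v^2/P_T$ drops out. Reference \cite{TBS} shows that linear phase then approaches the Cram\'er--Rao bound only for Gaussian noise, and \cite{BTS} adds a scale parameter. In \cite{DT}, the AsV of a fixed, bounded, increasing real transmit function is derived. Type-based and likelihood-based access \cite{MT,MMTW} reach efficiency by using more signal dimensions. Lower bounds for arbitrary encoders are given in \cite{LBO} for sub-Gaussian scores, and are tight up to a logarithmic factor in the Gaussian and Bernoulli models. Continuous encoders that compute a prescribed function exactly in one channel use are characterized in \cite{Raz}. To our knowledge, the best AsV attainable with constant modulus has not been determined.

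We determine it under both power constraints of \cite{TN}. The phase maps are arbitrary, and may vary with the sensor and with the size of the network. With fixed total power, only the first two moments of the transmitted symbols matter (Theorem \ref{total}). With fixed per-sensor power, the position of the received signal relative to a grid can carry up to two further statistics, and nothing else can be gained (Theorem \ref{persensor}). We then extend the efficiency result of \cite{TBS}, for symmetric noise, to all schemes, and show that (\ref{lp}) can be strictly improved. The optimal values are variational, and we evaluate them in closed form only in some limits. As with the optimization of $\omega$ in \cite{TN}, approaching them requires knowledge of the noise distribution.

Several ingredients are borrowed. Lattice alignment is a standard device for computation over multiple access channels \cite{NG}. One-step estimators and limit experiments are due to Le Cam. Our Fourier estimates use level sets in the manner of Hal\'asz \cite{Hal}, and closed subgroups play a role similar to theirs in local limit theorems \cite{Dol}.

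\section{System Model}
Sensor $i\in\{1,\dots,L\}$ observes $x_i=\theta+\eta_i$, where $\theta\in\Theta=[0,\theta_R]$ and the $\eta_i$ are i.i.d. The FC receives
\begin{equation}
y_L=\sqrt\rho\sum_{i=1}^Ls_i(x_i)+v,\qquad |s_i(x)|=1,
\end{equation}
where $v\sim\mathcal{CN}(0,\sigma_v^2)$ is independent of the measurements and $\sigma_v>0$. A \emph{scheme} specifies, for every $L$, measurable maps $s_1,\dots,s_L$ and an estimator $\hat\theta(y_L)$.

Under the total power constraint, $\rho=P_T/L$ and we put $\kappa=\sigma_v^2/(2P_T)$. Under the per-sensor power constraint, $\rho$ is fixed and we put $\kappa=0$. We identify $\mathbb C$ with $\R^2$, write $u\cdot w$ for the real inner product, and normalize the output as
\begin{equation}
Y=\sum_{i=1}^La_i(x_i)+N,\qquad a_i=As_i,\quad A=\sqrt{2\rho}/\sigma_v,\quad N\sim\mathcal N(0,\Id).
\end{equation}
In both cases $\kappa_L:=1/(LA^2)\ge\kappa$ and $\kappa_L\to\kappa$.

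A general scheme need not have a limit distribution, so we define
\begin{equation}\label{asv}
AsV(\theta)=\lim_{H\to\infty}\limsup_{L\to\infty}\E_\theta\min\{L(\hat\theta-\theta)^2,H\}.
\end{equation}
If $\sqrt L(\hat\theta-\theta)$ converges in law, this is the second moment of the limit, as in (\ref{lp}). The infimum of $\sup_{\theta\in\Theta}AsV(\theta)$ over all schemes is denoted by $\tpc$ or $\pspc$, according to the constraint. As in \cite{TN}, the limit in $L$ is taken at each fixed $\theta$.

We call the noise \emph{regular} if it has a positive, absolutely continuous density $f$ with $\Ie=\int f'^2/f<\infty$. Gaussian, Laplace and Cauchy noise are regular. Neither symmetry nor moments are required. We write $\psi=-f'/f$, $\psi_\theta=\psi(\cdot-\theta)$ and $f_\theta=f(\cdot-\theta)$.

\section{The Estimation Problem}
For a finite list of bounded vector-valued maps $w_1,\dots,w_p$, to be used by equal fractions of the sensors, let
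\begin{equation}\label{mom}
m(\theta)=\frac1p\sum_{i=1}^p\E_\theta w_i(x),\qquad
\Sigma(\theta)=\frac1p\sum_{i=1}^p{\rm cov}_\theta\,w_i(x).
\end{equation}
For regular noise, $\Sigma$ and the derivative $\dot m=p^{-1}\sum_i\E_\theta[\psi_\theta w_i]$ are continuous, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(u\cdot\dot m)^2\le\Ie\,u^T\Sigma u\quad\text{for all }u.
\end{equation}

The restriction $\omega\le2\pi/\theta_R$ in (\ref{lp}) keeps the curve $m$ from overlapping itself. Our first result shows that this is unnecessary, because a vanishing fraction of the sensors can resolve the ambiguity.

\begin{thm}\label{ach}
Let the noise distribution be arbitrary. Let $s_1,\dots,s_p$ be unit modulus maps for which $m$ is continuously differentiable, and let $u:\Theta\to\R^2$ be continuous with $u\cdot\dot m=1$. There is a scheme such that, for every $\theta\in\Theta$, $\hat\theta$ is strongly consistent and $\sqrt L(\hat\theta-\theta)$ is asymptotically normal with mean zero and variance $u^T(\Sigma+\kappa\Id)u$.
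\end{thm}
\begin{IEEEproof}
See Appendix 1.
\end{IEEEproof}

For symmetric noise, the choice $s_1(x)=e^{j\omega x}$, $u=\dot m/|\dot m|^2$ attains (\ref{lp}) for every $\omega>0$ with $\varphi(\omega)\neq0$. We do not claim that the convergence is uniform in $\theta$ near self-intersections of $m$.

\section{Analysis and Optimization of the $AsV$}
From now on the noise is regular. For a list $\mathbf s=(s_1,\dots,s_p)$ of unit modulus maps, define
\begin{equation}\label{J}
J(\theta;\mathbf s,\kappa)=\dot m^T(\Sigma+\kappa\Id)^+\dot m,\qquad
J^*(\kappa)=\sup_{p,\,\mathbf s}\ \min_{\theta\in\Theta}J(\theta;\mathbf s,\kappa),
\end{equation}
where $+$ denotes the pseudo-inverse. Completing the square gives
\begin{equation}\label{ridge}
\Ie-J(\theta;\mathbf s,\kappa)=\min_{u\in\R^2}\Big[\frac1p\sum_{i=1}^p{\rm var}_\theta(\psi_\theta-u\cdot s_i)+\kappa|u|^2\Big].
\end{equation}
Since $f>0$, the null space of $\Sigma(\theta)$ does not depend on $\theta$. Hence $u=(\Sigma+\kappa\Id)^+\dot m/J$ is continuous when $J>0$, and Theorem \ref{ach} shows that $1/J^*(\kappa)$ can be approached.

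\subsection{Total Power Constraint}
\begin{thm}\label{total}
For every regular noise distribution and all $\theta_R$, $P_T$ and $\sigma_v^2$,
\begin{equation}
\tpc=\frac1{J^*(\kappa)}\ \ge\ \frac{1+\kappa}{\Ie}.
\end{equation}
\end{thm}
\begin{IEEEproof}
Appendix 3 shows that no scheme does better than $1/J^*(\kappa)$. The inequality follows from (\ref{cs}) and $u^T\Sigma u\le|u|^2$.
\end{IEEEproof}

For Laplace noise with scale $b$, the map ${\rm sign}(x)$ has $1/J=(1+\kappa)b^2=(1+\kappa)/\Ie$ at $\theta=0$. Thus $\tpc\to(1+\kappa)b^2$ as $\theta_R\to0$. In comparison, (\ref{lp}) is at least $(\frac32+4\kappa)b^2$ for every $\omega$.

\subsection{Per-sensor Power Constraint}
One might expect the answer here to be $1/J^*(0)$, but there is another source of information. If the imaginary parts of the symbols lie on a grid, then so does the imaginary part of their sum. Now move each symbol along the circle by a data-dependent amount of order $L^{-1/2}$. The total displacement fluctuates on the scale of the channel noise, and the FC can read it modulo the grid spacing.

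To describe this effect in general, let $l,k\in\{0,1,2\}$ and $\Lambda=\{0\}^l\times(2\pi\Z)^k$. Given $\mu\in\R^{l+k}$ and a positive definite matrix $V$, consider estimating $h\in\R$ from
\begin{equation}\label{wrap}
X=(h\mu+W)\bmod\Lambda,\qquad W\sim\mathcal N(0,V).
\end{equation}
We call the first $l$ coordinates \emph{linear}. They carry the information $\Jl=\mu_1^TV_{11}^{-1}\mu_1$, where $\mu_1$ and $V_{11}$ are the corresponding blocks. If $\Jl>0$, define the Pitman estimator and its risk by
\begin{equation}\label{pit}
\hat h(x;\mu,V)=\frac{\int h\,p_V(x-h\mu)\,dh}{\int p_V(x-h\mu)\,dh},\qquad
\cR(\mu,V)=\E\,\hat h(W;\mu,V)^2,
\end{equation}
where $p_V(x)=\sum_{\lambda\in\Lambda}\exp(-\frac12(x+\lambda)^TV^{-1}(x+\lambda))$. Otherwise put $\cR=\infty$.

Let $\hat h_0$ be the best linear unbiased estimator based on the linear coordinates, and let $Z=(X-\hat h_0\mu)\bmod\Lambda$. The equivariant estimators, those which increase by $h$ when $X$ is shifted by $h\mu$, have the form $\hat h_0-a(Z)$. The best of them has $a(Z)=\E_{h=0}[\hat h_0|Z]$, and this is (\ref{pit}); compare \cite[Ch.~3]{LC}. In particular $\cR\le1/\Jl$, with equality when $k=0$.

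A \emph{design} consists of $l$, $k$, a real $(l+k)\times2$ matrix $M$, and finite-valued maps $w_1,\dots,w_p:\R\to\R^{l+k}$ such that $\Sigma(\theta)+MM^T$ is positive definite on $\Theta$. It is \emph{admissible} if, along some sequence of values of $L$, there are matrices $M_L\to M$, offsets $d_{i,L}$, and a point $a_{i,c,L}$ of modulus $A$ for each value $c$ of each $w_i$, such that
\begin{equation}\label{adm}
M_La_{i,c,L}\in d_{i,L}+\frac{c+o(1)}{\sqrt L}+\Lambda .
\end{equation}
This is a geometric condition on finitely many points of a circle. It does not involve the sensing noise.

As an example, let $s$ be a unit modulus map with ${\rm Im}\,s\in D^{-1}\Z\cap(-1,1)$ for an integer $D$, and let $g$ be any finite-valued real function. Let the symbol be $A$ times the point of the unit circle near $s(x)$ whose imaginary part is ${\rm Im}\,s(x)+g(x)/(2\pi D\sqrt L)$. Then (\ref{adm}) holds with $l=2$, $k=1$ and
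\begin{equation}\label{ex}
w_1=(s,g),\qquad M_L=\begin{pmatrix}\Id/(A\sqrt L)\\ 0\quad 2\pi D/A\end{pmatrix}.
\end{equation}

\begin{thm}\label{persensor}
For every regular noise distribution and all $\theta_R$, $\rho$ and $\sigma_v^2$,
\begin{equation}\label{main}
\pspc=\inf_{\text{admissible designs}}\ \sup_{\theta\in\Theta}\ \cR\big(\dot m(\theta),\,\Sigma(\theta)+MM^T\big).
\end{equation}
This value is approached by strongly consistent schemes.
\end{thm}
\begin{IEEEproof}
See Appendix 1 for the schemes and Appendix 3 for the converse.
\end{IEEEproof}

The gain from the periodic coordinates is limited by the per-sensor SNR.

\begin{thm}\label{sandwich}
Let $\delta=\big(\sum_{n\in\Z}(-1)^ne^{-\pi^2n^2\sigma_v^2/(8\rho)}\big)^2\in(0,1)$. Then
\begin{equation}
\frac{\delta}{J^*(0)}+\frac{1-\delta}{\Ie}\ \le\ \pspc\ \le\ \frac1{J^*(0)}.
\end{equation}
\end{thm}
\begin{IEEEproof}
The upper bound follows from Theorem \ref{ach}. The lower bound is proved in Appendix 3.
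\end{IEEEproof}

The two bounds merge exponentially fast at low SNR. At $\rho/\sigma_v^2=-10$ dB we already have $1-\delta<2\times10^{-5}$.

\subsection{Asymptotic Efficiency}
Theorem \ref{total} rules out efficiency at fixed total power. The next result treats fixed per-sensor power. Its proof includes a case of the classical description of exponential location families \cite{Fer}.

\begin{thm}\label{gauss}
Let the noise be regular and symmetric. For any $\rho$ and $\theta_R$, $\pspc=1/\Ie$ if and only if the noise is Gaussian.
\end{thm}
\begin{IEEEproof}
By Theorem \ref{sandwich}, the equality is equivalent to $J^*(0)=\Ie$. For Gaussian noise this follows by letting $\omega\to0$ in (\ref{lp}).

Conversely, suppose that $J^*(0)=\Ie$, and fix distinct $\theta_1,\theta_2,\theta_3\in\Theta$. Sum (\ref{ridge}) over these points and select the best index $i$ in each of a sequence of nearly optimal lists. This gives unit modulus maps $s^{(n)}$ and three affine functions of $s^{(n)}$ that converge to the $\psi_{\theta_b}$ in $L^2(f_{\theta_b})$, hence almost everywhere along a subsequence. Three affine functions on the plane satisfy a nontrivial affine relation. Normalizing its coefficients and taking a limit, we find that the $\psi_{\theta_b}$ satisfy one too.

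The distributions $\psi'_\theta$, $\theta\in\Theta$, therefore span a space of dimension at most two. This space is closed, so it contains their derivatives in $\theta$, and $\psi',\psi'',\psi'''$ are linearly dependent. Since $\psi$ is odd, separating even and odd parts shows that $\psi$ is a multiple of $x$, $\sin\lambda x$ or $\sinh\lambda x$. The first case is Gaussian. The second makes $f$ periodic, which is impossible.

In the third case, affine images of $s^{(n)}(x)$ converge almost everywhere to $(e^{\lambda x},e^{-\lambda x})$. An affine image of a circle lies in the zero set of a nonzero polynomial of degree at most two whose quadratic part is positive semidefinite. Normalizing and taking a limit, we obtain such a polynomial vanishing at $(e^{\lambda x},e^{-\lambda x})$. It must be a multiple of $z_1z_2-1$, whose quadratic part is indefinite. This is a contradiction.
\end{IEEEproof}

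The periodic coordinates in (\ref{main}) cannot be dispensed with.

\begin{thm}\label{quartic}
Let $f(x)\propto e^{-x^4}$. Then $\pspc\to1/J^*(0)>1/\Ie$ as $\rho\to0$, while $\pspc\to1/\Ie$ as $\rho\to\infty$.
\end{thm}
\begin{IEEEproof}
The first claim follows from Theorems \ref{sandwich} and \ref{gauss}. For the second, note that each $\psi_\theta$ is a cubic polynomial. For small $\omega$, affine functions of $e^{j\omega x}$ approximate $x$ and $x^2$ in $L^2(f_\theta)$, uniformly on $\Theta$. Quantize $e^{j\omega x}$ to a map $s$ as in (\ref{ex}), and $x^3$ to a finite-valued $g$. For any $\epsilon>0$ we can do this so that the moments of $(s,g)$ satisfy $\Sigma\succ0$, $\Jl>0$ and $\dot m^T\Sigma^{-1}\dot m\ge\Ie-\epsilon$ on $\Theta$.

Use (\ref{ex}) with $g/\sqrt A$ in place of $g$, and multiply the last coordinate of (\ref{wrap}) by $\sqrt A$. That coordinate now has period $2\pi\sqrt A$ and channel noise of standard deviation $2\pi D/\sqrt A$. Let $Z'$ be the representative of $Z$ of least norm, and let $u=\Sigma^{-1}\dot m/(\dot m^T\Sigma^{-1}\dot m)$. The estimator $\hat h_0+u\cdot Z'$ is equivariant. Its error is $O(|W|)$, and equals $u\cdot W$ unless $|W|$ exceeds a constant times $\sqrt A$. Its risk therefore tends to $u^T\Sigma u\le1/(\Ie-\epsilon)$ as $A\to\infty$, uniformly on $\Theta$.
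\end{IEEEproof}

\section{Comparison with the Linear Phase Scheme}
With $\omega\le2\pi/\theta_R$, (\ref{lp}) is at least $\kappa\theta_R^2/(4\pi^2)$, whereas $\tpc$ is bounded in $\theta_R$ by Theorem \ref{ach}. Linear phase remains suboptimal even when $\omega$ is unrestricted.

\begin{thm}\label{strict}
Let the noise be regular and symmetric. Then $\tpc<\lp(\omega)$ for every $\omega>0$, and in particular for the optimal $\omega$ of \cite{TN}. Under the per-sensor constraint, $\pspc<\inf_{0<\omega\le2\pi/\theta_R}\lp(\omega)$ unless the noise is Gaussian.
\end{thm}
\begin{IEEEproof}
Fix $\kappa\ge0$ and $\omega$ with $\varphi(\omega)\ne0$. The minimum over $a$ of $\E(\psi(\eta)-a\sin\omega\eta)^2+\kappa a^2$ is $\Ie-1/\lp(\omega)$, and it is attained at some $a\ne0$. Put $w(x)=a\sin\omega x$ and $\chi=(\psi-w)w'f\in L^1$. For a bounded real $g$, let $s(x)=e^{j\omega(x+\epsilon g(x))}$. Then $w(x+\epsilon g(x)-\theta)=u\cdot s(x)$ with $|u|=|a|$, so (\ref{ridge}) gives, uniformly in $\theta$,
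\begin{equation}\label{pert}
J(\theta;s,\kappa)\ge\frac1{\lp(\omega)}+2\epsilon\int g(x)\chi(x-\theta)\,dx-O(\epsilon^2).
\end{equation}
Since $f$ is not periodic, $\chi\ne0$, and its Fourier transform is nonzero on some interval. The exponentials $e^{j\nu\theta}$ with $\nu$ in this interval span a dense subspace of $C(\Theta)$, because a measure on $\Theta$ annihilating them has an entire Fourier transform that vanishes on an interval. Taking real parts, we find a trigonometric sum $g$ for which the integral in (\ref{pert}) is at least $1$ on $\Theta$. Hence $J^*(\kappa)>1/\lp(\omega)$.

For $\kappa=0$, the infimum over $\omega$ is either attained or equals the limit $\sigma_\eta^2={\rm var}(\eta)<\infty$ at $\omega=0$. In the latter case, repeat the argument with $w(x)=x/\sigma_\eta^2$, for which $\chi\ne0$ unless $f$ is Gaussian. Then approximate $x+\epsilon g(x)$ by $\omega^{-1}\sin(\omega(x+\epsilon g(x)))$ in $L^2(f_\theta)$, uniformly on $\Theta$.
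\end{IEEEproof}

For Gaussian noise at low and moderate SNR, the advantage over unrestricted linear phase disappears as the range grows. This evaluates (\ref{J}) in that limit.

\begin{thm}\label{wide}
For Gaussian noise and $P_T\le3\sigma_v^2$, $\lim_{\theta_R\to\infty}\tpc=\min_{\omega>0}\lp(\omega)$.
\end{thm}
\begin{IEEEproof}
Only the lower bound is needed, and we may take $\sigma_\eta=1$. With $\beta=\omega^2$, (\ref{lp}) equals $(\sinh\beta+\kappa e^\beta)/\beta$. Let $\omega$ be a minimizer and $\lambda>1$ the minimum. Stationarity gives $\lambda(1-\beta)=e^{-\beta}$, so $\beta<1$. Put $w(x)=e^{\beta/2}\sin(\omega x)/\omega$. Then
\[
\E[(\lambda\eta-w(\eta))e^{j\nu\eta}]=jF(\nu),\qquad F(\nu)=e^{-\nu^2/2}\Big(\lambda\nu-\frac{\sinh\omega\nu}{\omega}\Big).
\]
We have $F'(\omega)=0$ and, since $\kappa\ge1/6$, $F(\omega)=\kappa e^{\beta/2}/\omega\ge\sqrt e/6>1/4$.

The power series of $e^{\nu^2/2}F'(\nu)$ in $\nu^2$ has signs $+,-,+,+,\dots$, so $F$ has at most two critical points on $(0,\infty)$ by Descartes' rule. These must be its positive maximum and its negative minimum, so the maximum is at $\omega$. Expanding $\sinh$ also gives $-F(\nu)\le\sum_{n=3,5,\dots}(n/e)^{n/2}/n!<1/4$ for $\nu>0$. Thus $\sup|F|=F(\omega)$.

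For any list, let $\bar s=p^{-1}\sum_is_i$ and $\xi(\theta)=\E[(\lambda\eta-w(\eta))\bar s(\theta+\eta)]$. If $u\cdot\dot m=1$, then ${\rm var}(u\cdot s_i)\ge2\,{\rm cov}(u\cdot s_i,w(\eta))-\E w^2$ gives
\[
u^T\Sigma u+\kappa|u|^2\ge2\lambda-\E w^2-2u\cdot\xi+\kappa|u|^2\ge2\lambda-\E w^2-|\xi|^2/\kappa .
\]
Apply Plancherel's theorem to $\bar s1_\Theta$. The rest of $\bar s$ contributes $o(\sqrt{\theta_R})$ to the $L^2(\Theta)$ norm of $\xi$, because the kernel is integrable. Hence $\min_\Theta|\xi|\le F(\omega)+o(1)$, uniformly over lists. Finally, $\E w^2+F(\omega)^2/\kappa=\lambda$, so $1/J^*(\kappa)\ge\lambda-o(1)$.
\end{IEEEproof}

\section{Conclusions}
The best asymptotic variance of constant modulus estimation in one channel use has been characterized for regular noise under both power constraints. Linear phase can be strictly improved, except for Gaussian noise with fixed per-sensor power. In the per-sensor regime the channel noise is irrelevant to any fixed phase map of Theorem \ref{ach}, but it can still determine the optimum. Closed forms for (\ref{J}) and (\ref{main}) at a given finite range remain open, as does the optimum for noise that is not regular.

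\section*{Appendix 1: Proof of Theorem \ref{ach} and Achievability in Theorem \ref{persensor}}
Both schemes start from a preliminary estimate.

\begin{lem}\label{prelim}
Let $m:\Theta\to\R^2$ be $C^1$ with $\dot m\ne0$, let $q$ be $C^1$ and strictly increasing, let $e_1,e_2\in\R^2$ be linearly independent, and let $L^{-1/3}\le r_L\to0$. There are positive $\alpha_L,\beta_L\to0$ with the following property. Suppose that $m_L\to m$ in $C^1$ and
\[
\sup_\Theta|m_L-m-(\alpha_Le_1+\beta_Le_2)q|=O(r_L).
\]
If $z_L-m_L(\theta)$ is $O_P(L^{-1/2})$ and almost surely $O(L^{-1/3})$, then a minimizer $\tilde\theta$ of $|z_L-m_L(\cdot)|$ is strongly consistent and $\tilde\theta-\theta=O_P(L^{-1/2})$.
\end{lem}
\begin{IEEEproof}
Let $\varpi$ be the modulus of continuity of $\dot m$. Take $\alpha_L=r_L^{1/3}$, $\tau_L=\max\{\alpha_L,\varpi(\sqrt{\alpha_L})^{1/2}\}$ and $\beta_L=\alpha_L\tau_L$, so that $r_L=o(\beta_L)$. For large $L$ and $\theta'$ in a fixed neighborhood of $\theta$, we have $|m_L(\theta')-m_L(\theta)|\ge c|\theta'-\theta|$ with $c>0$.

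We claim that outside this neighborhood the distance is at least a constant times $\beta_L$. Otherwise, along a subsequence, there are $\theta_L\to\theta'\ne\theta$ with
\[
m(\theta_L)-m(\theta)+(q(\theta_L)-q(\theta))(\alpha_Le_1+\beta_Le_2)=o(\beta_L).
\]
Then $m(\theta')=m(\theta)$ and $\theta_L-\theta'=O(\alpha_L)$. For a unit vector $n$ normal to $\dot m(\theta')$, we get $n\cdot(m(\theta_L)-m(\theta'))=O(\alpha_L\varpi(\sqrt{\alpha_L}))=o(\beta_L)$. Hence $n\cdot e_1+\tau_L\,n\cdot e_2=o(\tau_L)$. This forces $n\cdot e_1=n\cdot e_2=0$, which is impossible.

The lemma now follows from $|m_L(\tilde\theta)-m_L(\theta)|\le2|z_L-m_L(\theta)|$.
\end{IEEEproof}

\emph{Proof of Theorem \ref{ach}.} Take $q(\theta)=\E_\theta\tanh x$, $e_1=1$, $e_2=j$ and $r_L=L^{-1/3}$. Divide the sensors into $L'$ main sensors, with $p$ dividing $L'$, and two pilot groups of sizes $\alpha_LL'+O(1)$ and $\beta_LL'+O(1)$. The main sensors use $s_1,\dots,s_p$ equally often. Those in pilot group $b$ use the unit modulus maps $e_b(\tanh x\pm j\,{\rm sech}\,x)$, with alternating signs.

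Let $z_L=Y/(AL')$ and $m_L(\theta)=\E_\theta z_L$. Lemma \ref{prelim} applies, by Hoeffding's inequality, the Gaussian tail bound and the Borel--Cantelli lemma. Put
\[
\hat\theta=\tilde\theta+u(\tilde\theta)\cdot(z_L-m_L(\tilde\theta)).
\]
This estimator is strongly consistent. Since $m_L\to m$ in $C^1$ and $u\cdot\dot m=1$, we have $\hat\theta-\theta=u(\theta)\cdot(z_L-m_L(\theta))+o_P(L^{-1/2})$. As $L'/L\to1$, the central limit theorem gives $\sqrt L(z_L-m_L(\theta))\Rightarrow\mathcal N(0,\Sigma+\kappa\Id)$. \hfill$\blacksquare$

\emph{Achievability in Theorem \ref{persensor}.} Take an admissible design whose risk is finite on $\Theta$, and put $V=\Sigma+MM^T$. We first show that (\ref{adm}) can be met for all large $L$.

Fix a tolerance for $M_L-M$ and for the $o(1)$ term, and replace $L^{-1/2}$ by a real variable in $(0,1]$. The periodic coordinates of the offsets may be taken in $[0,2\pi]$, so only finitely many points of $\Lambda$ are involved. The conditions are then semialgebraic. By the Tarski--Seidenberg theorem, projections of semialgebraic sets are semialgebraic \cite[Ch.~2]{BCR}. The feasible values of the variable therefore form a finite union of points and intervals. They accumulate at $0$, so they include all sufficiently small positive numbers. Letting the tolerance decrease slowly with $L$ proves the claim.

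A main sensor of type $i$ sends $a_{i,w_i(x),L}$. The linear part of $\dot m$ never vanishes, and it lies in the span of the linear parts of the differences $c-c'$, where $c,c'$ are values of the same $w_i$. If this span is a line, the linear part of $m$ moves monotonically along it. The conclusion of Lemma \ref{prelim} then holds without pilots. Otherwise, choose two differences whose linear parts $e_1,e_2$ are independent. Each pilot group sends its symbol for $c$ when $x>0$ and its symbol for $c'$ when $x\le0$.

Subtracting the offsets from $M_LY$, the FC obtains
\[
X_L=\Big(L^{-1/2}\sum_{i=1}^Lw_{i,L}(x_i)+M_LN\Big)\bmod\Lambda,
\]
where the known map $w_{i,L}$ is uniformly within some $r_L\to0$ of the nominal map of sensor $i$. After rescaling and subtracting a known constant, Lemma \ref{prelim} applies to the linear part of $X_L$, with $q(\theta)=P_\theta(x>0)$. This gives $\tilde\theta$. With $\bar m_L(\theta)=L^{-1}\sum_i\E_\theta w_{i,L}$, put
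\[
\hat\theta=\tilde\theta+L^{-1/2}\,\hat h\big(X_L-\sqrt L\,\bar m_L(\tilde\theta);\ \dot m(\tilde\theta),V(\tilde\theta)\big),
\]
and clip the correction at $\pm L^{-1/4}$ to preserve strong consistency.

The first argument of $\hat h$ is $W_L+\sqrt L(\theta-\tilde\theta)\dot m(\theta)+o_P(1)$, where $W_L\Rightarrow\mathcal N(0,V(\theta))$. By dominated convergence in (\ref{pit}), $\hat h$ is jointly continuous. Equivariance then gives $\sqrt L(\hat\theta-\theta)=\hat h(W_L;\dot m(\theta),V(\theta))+o_P(1)$, so $AsV(\theta)=\cR(\dot m(\theta),V(\theta))$. \hfill$\blacksquare$

\section*{Appendix 2: Two Lemmas for the Converse}
Let $\cB_H(\mu,V)$ be the Bayes risk in (\ref{wrap}) for the uniform prior on $[-H,H]$ and the loss $\min\{(\hat h-h)^2,H\}$. Reduction modulo $\Lambda$ cannot increase total variation distance, so
\begin{equation}\label{tv}
|\cB_H(\mu,V)-\cB_H(\mu',V')|\le H\sup_{|h|\le H}d_{\rm TV}\big(\mathcal N(h\mu,V),\mathcal N(h\mu',V')\big).
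\end{equation}

\begin{lem}\label{erase}
Let $V=\Sigma+MM^T\succ0$, where $(u\cdot\mu)^2\le\Ie u^T\Sigma u$ for all $u$. Suppose that $MM^T$ is block diagonal, with lower $k\times k$ block at least $\pi^2/(2A^2)$ times the identity. Let $\delta$ be as in Theorem \ref{sandwich}; if $k=0$, we may instead take $\delta=1$.

(a) $\cR\ge\delta/\Jl+(1-\delta)/\Ie$.

(b) For $\bar V,\epsilon>0$ there is an $H$, depending only on $\bar V,\epsilon,\delta$, such that $\cB_H\le\bar V+1$ implies $\cR\le\cB_H+\epsilon$.
\end{lem}
\begin{IEEEproof}
Write $W=W^0+MN$ with $W^0\sim\mathcal N(0,\Sigma)$. The periodic part of $MN$ is independent of $W^0$ and of the linear part of $MN$. A centered normal variable of variance $\pi^2/(2A^2)$, reduced modulo $2\pi$, has its least density at $\pi$, where it is $\sqrt\delta$ times the uniform density. We may therefore generate the periodic part of $MN$ as a uniform variable on an event of probability $\delta$, and from some other law off this event.

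On the event, only the linear coordinates are informative. Off it, $X$ is a randomized function of $h\mu+W^0$, a Gaussian shift with information at most $\Ie$. In each case an equivariant estimator has constant risk, which is at least the minimax risk. This proves (a).

The same argument gives $\cB_H\ge\delta\,b_H(\Jl)$, where $b_H(J)$ is the Bayes risk for a scalar Gaussian observation with information $J$. It is nonincreasing in $J$ and tends to $1/J$ as $H\to\infty$. Let $J_0=\delta/(\bar V+2)$. For large $H$, the hypothesis of (b) forces $\Jl>J_0$.

Any estimator can be written as $\hat h_0-a(\hat h_0,Z)$. The law of $(e,Z)$, where $e=\hat h_0-h$, does not depend on $h$. With $b=\sqrt H/2$, the substitution $z=h+e$ bounds the Bayes risk below by
\[
\frac1{2H}\int_{-H+b}^{H-b}\E\big[\min\{(e-a(z,Z))^2,H\};\,|e|\le b\big]\,dz .
\]
Clipping $a$ to $[-b,b]$ does not increase this expression and makes the truncation at $H$ inactive. For fixed $z$ the estimator $\hat h_0-a(z,Z)$ is equivariant. Therefore $\cB_H\ge(1-b/H)(\cR-4\E[e^2;|e|>b])$. Since $e$ is normal and $\cR\le{\rm var}(e)\le1/J_0$, (b) follows.
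\end{IEEEproof}

The second lemma shows that only certain frequencies of $Y$ carry information. For a given law of the measurements, let $C={\rm cov}(Y)$ and
\[
Q(t)=|t|^2+\sum_{i=1}^L\big(1-|\E e^{jt\cdot a_i(x_i)}|^2\big),\qquad t\in\R^2.
\]

\begin{lem}\label{fourier}
Let $A$ be bounded as $L\to\infty$.

(a) $\sqrt Q$ is even and subadditive, and $Q(t)\le t^TCt$. For each $\alpha<\pi$ there is $c_\alpha>0$ such that $Q(t)\ge c_\alpha t^TCt$ whenever $|t|\le\alpha/A$.

(b) Let the vectors $\Xi_L=\sum_i\xi_{i,L}(x_i)+F_LN$ converge in law, with $\sum_i\E|\xi_{i,L}|^2+\|F_L\|^2$ bounded. Let $\Phi$ be bounded and continuous. If $\E[\Phi(\Xi_L)e^{jt\cdot Y}]\to0$ uniformly on $\{Q\le r\}$ for every $r$, then $\E[\Phi(\Xi_L)|Y]\to0$ in $L^1$.
\end{lem}
\begin{IEEEproof}
(a) The $i$th summand of $Q$ is $2\E\sin^2(t\cdot(a_i(x)-a_i(x'))/2)$, where $x'$ is an independent copy of $x$. Subadditivity follows from that of $|\sin|$ and Minkowski's inequality. The two bounds follow by comparing $\sin^2z$ with $z^2$.

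(b) Let $\Delta=\sqrt{\det C}$, and let $c$ denote constants independent of $L$. For $r\ge1$, cover the disc $|t|\le\sqrt r$ by at most $cr$ sets of diameter at most $1/A$. By (a), the part of $\{Q\le r\}$ in each of them lies in a translate of $\{t^TCt\le4r/c_1\}$. Hence
\begin{equation}\label{area}
{\rm area}\{Q\le r\}\le cr^2/\Delta .
\end{equation}
Since $|\E e^{jt\cdot Y}|\le e^{-Q(t)/2}$, the density $p_Y$ of $Y$ is at most $c/\Delta$.

For bounded $\Psi$, put $\gamma_\Psi(t)=\E[\Psi(\Xi_L)e^{jt\cdot Y}]$. This is the Fourier transform of $\E[\Psi(\Xi_L)|Y=y]\,p_Y(y)$, so Plancherel's theorem gives
\begin{equation}\label{planch}
\Delta\int|\gamma_\Psi|^2dt\le c\,\E|\Psi(\Xi_L)|^2 .
\end{equation}
Next let $\Psi(\xi)=e^{j\sigma\cdot\xi}$. The $i$th summand of $Q$ is the variance of $e^{jt\cdot a_i}$. Multiplying this variable by $e^{j\sigma\cdot\xi_{i,L}}$ changes its standard deviation by at most $|\sigma|(\E|\xi_{i,L}|^2)^{1/2}$, and the frequency seen by $N$ is shifted by $F_L^T\sigma$. Independence and Minkowski's inequality give $|\gamma_\Psi(t)|\le c\,e^{-Q(t)/4}$. The same bound, with $c$ depending on $\Psi$, then holds for every trigonometric polynomial $\Psi$.

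Choose such a polynomial close to $\Phi$ in $L^2$ of the limit law. On $\{Q\le r\}$, bound $\gamma_\Phi$ by the hypothesis and use (\ref{area}). On $\{Q>r\}$, write $\gamma_\Phi=\gamma_\Psi+\gamma_{\Phi-\Psi}$ and use the last bound with (\ref{area}) and (\ref{planch}). Letting $L\to\infty$, then $r\to\infty$, and then $\Psi\to\Phi$, we get $\Delta\int|\gamma_\Phi|^2\to0$.

Finally, $Y$ lies with probability at least $1-2/R^2$ in an ellipse of area $\pi R^2\Delta$. The Cauchy--Schwarz inequality on this ellipse gives $\limsup\E|\E[\Phi(\Xi_L)|Y]|\le2\|\Phi\|_\infty/R^2$, and $R$ is arbitrary.
\end{IEEEproof}

\section*{Appendix 3: Converse for Theorems \ref{total}, \ref{persensor} and \ref{sandwich}}
Fix a scheme with $\sup_\theta AsV(\theta)\le\bar V<\infty$, and let $\epsilon\in(0,1/3)$. We treat both constraints together, with $\delta=1$ under the total power constraint. Take $H$ from Lemma \ref{erase}. Let $\gamma\in(0,1/2)$ be small, in a way that will depend only on $f$, $\theta_R$, $H$ and $\epsilon$. Choose a compact interval $K\supset[0,1]$ with $P_\theta(K^c)\le\gamma/2$ on $\Theta$.

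The quantities of Lemma \ref{fourier} are denoted by $Q_K,C_K$ when the measurements are uniform on $K$, and by $Q_\theta$ when they have density $f_\theta$. Since $f_\theta$ is bounded below on $K$ and the summands of $Q$ are variances, $Q_K\le cQ_\theta$.

\emph{Step 1: The informative frequencies.} Pass to a subsequence along which $C_K^{-1/2}\to B$ and each compact set $\{Q_K\le n\}$, $n=1,2,\dots$, converges in the Hausdorff metric. Let $\Gamma$ be the union of these limits. Every limit point of a sequence with $Q_K(t_L)=O(1)$ lies in $\Gamma$, and every point of $\Gamma$ is the limit of such a sequence.

By Lemma \ref{fourier}(a), $\Gamma$ is a group, it contains the range $\mathcal E$ of $B$, and its points of norm less than $\pi/\lim A$ lie in $\mathcal E$. Hence $\Gamma=\mathcal E\oplus\Gamma_0$, where $\Gamma_0=\Gamma\cap\mathcal E^\perp$ is a lattice of some rank $k\le2$. Under the total power constraint $A\to0$, so $k=0$. Otherwise, the nonzero points of $\Gamma_0$ have norm at least $\pi/A$.

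Take a basis $t_1,\dots,t_k$ of $\Gamma_0$, reduced so that $|t_1\cdot t_2|\le|t_1||t_2|/2$ when $k=2$. Choose $t_{b,L}\to t_b$ with $Q_K(t_{b,L})=O(1)$. Let $M_L$ consist of the two rows of $C_K^{-1/2}$ followed by the rows $t_{b,L}^T$, so that $l=2$ for now. The limit $M$ of $M_L$ satisfies the hypothesis of Lemma \ref{erase}. If $Q_K(t_L)=O(1)$, every subsequence has a further one along which
\begin{equation}\label{freq}
t_L=M_L^T\sigma_L,\qquad\sigma_L\in\R^2\times\Z^k\ \text{convergent}.
\end{equation}
Indeed, if $t_L\to M^T\sigma$ with $\sigma\in\R^2\times\Z^k$, then $t_L-M_L^T\sigma$ tends to zero and has bounded $Q_K$. By Lemma \ref{fourier}(a), it equals $C_K^{-1/2}$ times a bounded vector.

\emph{Step 2: The Gaussian part.} Write $\E_K$ for expectation under the uniform law on $K$. Let $d_i$ have linear part $C_K^{-1/2}\E_Ka_i$ and periodic coordinates $\arg\E_Ke^{jt_{b,L}\cdot a_i}$. Let $w_i(x)/\sqrt L$ be a representative of least norm of $M_La_i(x)-d_i$ modulo $\Lambda$. Since $z^2\le\frac{\pi^2}2(1-\cos z)$ on $[-\pi,\pi]$,
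\[
\frac1L\sum_i\E_K|w_i|^2\le2+\frac{\pi^2}2\sum_bQ_K(t_{b,L})=O(1).
\]
Let $G_i=\{x\in K:|w_i(x)|\le R\}$. Call sensor $i$ \emph{retained} if $G_i\cap[0,1]$ has length at least $1/2$ and $P_\theta(G_i^c)\le\gamma$ on $\Theta$. Since $f$ is bounded, Markov's inequality gives a fixed $R$ for which all but $\gamma L$ sensors are retained. For the others, reset $G_i=\emptyset$.

For retained sensors, let $\bar w_i$ and $\bar\psi_i$ be the means of $w_i$ and $\psi_\theta$ under $P_\theta(\cdot|G_i)$. Put $T_L=L^{-1/2}\sum_i\psi_\theta(x_i)$ and
\[
S_L=\frac1{\sqrt L}\sum_i(\psi_\theta(x_i)-\bar\psi_i)1_{G_i}(x_i),\qquad
W_L=\frac1{\sqrt L}\sum_i(w_i(x_i)-\bar w_i)1_{G_i}(x_i)+M_LN.
\]
Then
\begin{equation}\label{score}
\E_\theta(T_L-S_L)^2\le\frac2L\sum_i\E_\theta[\psi_\theta^2;G_i^c],
\end{equation}
which tends to zero with $\gamma$ at a rate depending only on $f$.

The functions ${\rm cov}_\theta(S_L,W_L)$ and $V_L(\theta)={\rm cov}_\theta(W_L)$ are bounded and equicontinuous, because $f_\theta$ and $\psi_\theta f_\theta$ are continuous in $L^1$. Along a subsequence they converge uniformly, to $\mu(\theta)$ and $V(\theta)$. We have
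\[
u^TV_Lu=\frac1L\sum_i\min_c\int_{G_i}(u\cdot w_i-c)^2f_\theta\,dx+|M_L^Tu|^2,
\]
and the ratios $f_\theta/f_{\theta'}$ are bounded on $K$. So the null space of $V(\theta)$ does not depend on $\theta$. It lies in the linear coordinates, since $M^Tu=0$ forces the last $k$ entries of $u$ to vanish. Rotate the linear coordinates and delete those in the null space, from all the objects above. Then $l\le2$ and $V\succ0$, and the deleted coordinates of $W_L$ are $o_P(1)$.

Let $\mathcal F_L$ be generated by the indicators $1_{G_i}(x_i)$ and the measurements that fall outside their $G_i$. Modulo $\Lambda$, the vector $M_LY-W_L$ is $\mathcal F_L$-measurable. Along the subsequences in (\ref{freq}), therefore,
\begin{equation}\label{char}
e^{jt_L\cdot Y}=\zeta_Le^{j\sigma\cdot W_L}+o_P(1),
\end{equation}
where $\sigma\in\R^l\times\Z^k$ is fixed and $\zeta_L$ is $\mathcal F_L$-measurable with $|\zeta_L|=1$.

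\emph{Step 3: Reduction to the model (\ref{wrap}).} Let $r_L(\theta)$ be the expectation in (\ref{asv}). We claim that, for every interior $\theta$,
\begin{equation}\label{bayes}
\liminf_L\frac1{2H}\int_{-H}^Hr_L(\theta+h/\sqrt L)\,dh\ \ge\ \cB_H(\mu(\theta),V(\theta))-\epsilon .
\end{equation}
Let $U_L$ be $\sqrt L(\hat\theta-\theta)$ clipped to $[-H,H]$; clipping does not increase the loss for $|h|\le H$. To prove (\ref{bayes}), we may take a further subsequence that attains the lower limit and along which $(U_L,T_L,S_L,W_L)\Rightarrow(U,T,S,W)$ under $\theta$.

Given $\mathcal F_L$, the summands of $(S_L,W_L)$ are independent and centered, and they satisfy Lindeberg's condition because $P_\theta(G_i)\ge1/2$ for retained sensors. By the law of large numbers, the conditional covariance differs from the unconditional one by $o_P(1)$. Thus $(S,W)$ is Gaussian, and the conditional law of $(S_L,W_L)$ given $\mathcal F_L$ converges to its law in probability.

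For bounded continuous $g$, let $\bar g(w)=\E[g(S)\,|\,W=w\bmod\Lambda]$. This function is continuous because $V\succ0$. Put $\Phi(s,w)=g(s)-\bar g(w)$, so that $\E[\Phi(S,W)e^{j\sigma\cdot W}]=0$ for $\sigma\in\R^l\times\Z^k$. Conditioning on $\mathcal F_L$ in (\ref{char}) shows that $\E_\theta[\Phi(S_L,W_L)e^{jt_L\cdot Y}]\to0$ whenever $Q_\theta(t_L)=O(1)$. Lemma \ref{fourier}(b) applies, and $U_L$ is a function of $Y$. Hence, for every continuous $\phi$,
\begin{equation}\label{suff}
\E[\phi(U)g(S)]=\E[\phi(U)\bar g(W)].
\end{equation}
By monotone convergence this extends to $g(s)=\exp(hs-h^2\E S^2/2)$. For that choice, $\bar g$ is the likelihood ratio of $h$ against $0$ in (\ref{wrap}). The right side of (\ref{suff}) is then the mean of $\phi$, under $h$, for the randomized estimator in (\ref{wrap}) that draws from the law of $U$ given $W\bmod\Lambda$.

A regular location family is locally asymptotically normal, and Le Cam's third lemma \cite[Ch.~12]{LR} gives
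\[
\E_{\theta+h/\sqrt L}\,\phi(U_L)\to\E[\phi(U)e^{hT-h^2\Ie/2}].
\]
By (\ref{score}), for small $\gamma$ we have $\E|e^{hT-h^2\Ie/2}-g(S)|\le\epsilon/H$ for all $|h|\le H$. Taking $\phi(u)=\min\{(u-h)^2,H\}$ and averaging over $h$ proves (\ref{bayes}).

Average (\ref{bayes}) over a compact interval in the interior of $\Theta$. The shifts by $h/\sqrt L$ have a vanishing effect on the average of $r_L$. Since $0\le r_L\le H$ and $\limsup r_L\le\bar V$, Fatou's lemma bounds the average of the left side by $\bar V$. The interval is arbitrary, and $\cB_H$ is continuous by (\ref{tv}). Hence $\cB_H(\mu,V)\le\bar V+\epsilon$ throughout $\Theta$.

\emph{Step 4: Returning to constant modulus maps.} For each retained sensor, draw $x_i^0$ uniformly from $G_i\cap[0,1]$ and put $c_i=w_i(x_i^0)$. Sums in this paragraph run over retained sensors. The matrix $\Omega=L^{-1}\sum_i(c_i-\E c_i)(c_i-\E c_i)^T$ almost surely has its range in that of $\E\Omega$, and $\E\,{\rm tr}((\E\Omega)^+\Omega)\le4$. Fix an outcome with $\Omega\preceq4\E\Omega$. Let $f_0>0$ be the minimum of $f_\theta(x)$ over $x\in[0,1]$ and $\theta\in\Theta$. For all $u$ and $\theta$,
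\[
\frac1L\sum_i(u\cdot(c_i-\bar w_i))^2\le\frac{16}L\sum_i\int_{G_i\cap[0,1]}(u\cdot(w_i-\bar w_i))^2dx\le\frac{16}{f_0}\,u^TV_Lu .
\]

Define $\tilde s_i,\tilde w_i$ to equal $s_i,w_i$ on $G_i$, and $s_i(x_i^0),c_i$ elsewhere. For a sensor that is not retained, put $\tilde s_i=1$ and $\tilde w_i=0$, and reset $d_i=M_LA\tilde s_i$. For all $i$ and $x$,
\begin{equation}\label{exact}
M_LA\tilde s_i(x)\in d_i+\tilde w_i(x)/\sqrt L+\Lambda,\qquad|\tilde w_i(x)|\le R.
\end{equation}
Along a subsequence, the moments $\dot m$ and $\Sigma+M_LM_L^T$ of the list $\tilde w_1,\dots,\tilde w_L$ converge uniformly, to $\tilde\mu$ and $\tilde V$.

For retained sensors, $\tilde w_i-\E_\theta\tilde w_i$ differs from $(w_i-\bar w_i)1_{G_i}$ by the centered version of $(c_i-\bar w_i)1_{G_i^c}$. With $\gamma'=4\sqrt{\gamma/f_0}$, it follows that
\[
\big|\sqrt{u^T\tilde Vu}-\sqrt{u^TVu}\big|\le\gamma'\sqrt{u^TVu},\qquad
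|u\cdot(\tilde\mu-\mu)|\le\gamma'\sqrt{\Ie\,u^TVu}.
\]
After whitening by $V^{-1/2}$, the two normal laws in (\ref{tv}) thus differ by $O(\gamma')$ in mean and covariance, with constants depending only on $H$ and $\Ie$. For small $\gamma$ we get $\tilde V\succ0$ and $\cB_H(\tilde\mu,\tilde V)\le\bar V+2\epsilon$. By (\ref{cs}), Lemma \ref{erase} applies to $(\tilde\mu,\tilde V)$ and gives
\[
\frac\delta{\Jl(\theta)}+\frac{1-\delta}{\Ie}\le\bar V+3\epsilon,\qquad\theta\in\Theta .
\]

By (\ref{exact}), the linear part of $\tilde w_i$ is $\sqrt LAB_L\tilde s_i$ plus a constant, where $B_L$ is the upper block of $M_L$. Hence $\Jl(\theta)$ is the uniform limit of quantities that are at most $J(\theta;\tilde{\mathbf s},\kappa_L)\le J(\theta;\tilde{\mathbf s},\kappa)$. So $\min_\Theta\Jl\le J^*(\kappa)$. Letting $\epsilon\to0$ gives $\bar V\ge\delta/J^*(\kappa)+(1-\delta)/\Ie$, which completes the proofs of Theorems \ref{total} and \ref{sandwich}.

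\emph{Step 5: An admissible design.} Now let $\rho$ be fixed. Partition the ball of radius $R$ into finitely many small cells. The \emph{pattern} of a sensor is the set of cells met by the range of $\tilde w_i$. Along a subsequence, the same patterns occur for every $L$. For each pattern and each $L$, choose one sensor with that pattern, and one of its values in each cell that it meets. Along a further subsequence, all these finitely many values converge. By (\ref{exact}), their limits jointly satisfy (\ref{adm}), with one offset for each pattern.

Fix one large $L$ in the subsequence. Replace every value of every $\tilde w_i$ by the limit point belonging to its pattern and cell. Together with $M$, the resulting $p=L$ maps satisfy (\ref{adm}). If the cells are small and $L$ is large, their moments $\dot m$ and $\Sigma+MM^T$ are uniformly close to $\tilde\mu$ and $\tilde V\succ0$. They therefore form an admissible design, and (\ref{tv}) gives $\cB_H\le\bar V+3\epsilon$ on $\Theta$. By Lemma \ref{erase}(b), this design has $\sup_\Theta\cR\le\bar V+4\epsilon$. Since $\epsilon$ is arbitrary, Theorem \ref{persensor} follows. \hfill$\blacksquare$

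\begin{thebibliography}{99}
\bibitem{TN} C. Tepedelenlio\u{g}lu and A. B. Narasimhamurthy, ``Robust distributed estimation over multiple access channels with constant modulus signaling,'' arXiv:0909.5450, 2009.
\bibitem{TBS} C. Tepedelenlio\u{g}lu, M. K. Banavar, and A. Spanias, ``On inequalities relating the characteristic function and Fisher information,'' arXiv:1007.1483, 2010.
\bibitem{BTS} M. K. Banavar, C. Tepedelenlio\u{g}lu, and A. Spanias, ``Distributed SNR estimation using constant modulus signaling over Gaussian multiple-access channels,'' arXiv:1102.4810, 2011.
\bibitem{DT} S. Dasarathan and C. Tepedelenlio\u{g}lu, ``Distributed estimation and detection with bounded transmissions over Gaussian multiple access channels,'' arXiv:1306.6116, 2013.
\bibitem{MT} G. Mergen and L. Tong, ``Type based estimation over multiaccess channels,'' \emph{IEEE Trans. Signal Process.}, vol. 54, 2006.
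\bibitem{MMTW} S. Marano, V. Matta, L. Tong, and P. Willett, ``A likelihood-based multiple access for estimation in sensor networks,'' \emph{IEEE Trans. Signal Process.}, vol. 55, 2007.
\bibitem{LBO} C.-Z. Lee, L. P. Barnes, and A. \"Ozg\"ur, ``Over-the-air statistical estimation,'' arXiv:2103.04014, 2021.
\bibitem{Raz} S. Razavikia, ``It takes two moments: Rigidity and limits of continuous encoders for over-the-air computation,'' arXiv:2610.21536, 2026.
\bibitem{NG} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{Hal} G. Hal\'asz, ``Estimates for the concentration function of combinatorial number theory and probability,'' \emph{Period. Math. Hungar.}, vol. 8, 1977.
\bibitem{Dol} D. Dolgopyat, ``A local limit theorem for sums of independent random vectors,'' \emph{Electron. J. Probab.}, vol. 21, 2016.
\bibitem{LC} E. L. Lehmann and G. Casella, \emph{Theory of Point Estimation}, 2nd ed. Springer, 1998.
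\bibitem{Fer} T. S. Ferguson, ``Location and scale parameters in exponential families of distributions,'' \emph{Ann. Math. Statist.}, vol. 33, 1962.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{LR} E. L. Lehmann and J. P. Romano, \emph{Testing Statistical Hypotheses}, 3rd ed. Springer, 2005.
\end{thebibliography}
\end{document}
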